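\documentclass[10pt]{scrartcl}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\mathfrak d}

\title{Minimax estimation of the reaction function in stochastic reaction-diffusion equations from discrete observations}
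\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary stochastic reaction-diffusion equation in one space dimension is observed on a regular grid with $N$ time steps in $[0,T]$ and $M\ge4$ space steps. We prove that the minimax squared $L^2$-risk for a reaction function of regularity $\alpha\ge1$ is of the exact order
\[
T^{-\frac{2\alpha}{2\alpha+1}}+(MT)^{-\frac{2\alpha}{2\alpha+3}}+N^{-\frac{2\alpha}{2\alpha+5}}+(MN)^{-\frac{2\alpha}{2\alpha+7}}.
\]
No relation between $T$, $N$ and $M$ is imposed, and neither mesh size has to tend to zero. The estimator is explicit and has no discretization bias. It rests on a formula which recovers the reaction function from the stationary law at three equidistant sites. The matching lower bound follows from a multiscale estimate for the Fisher information of the grid values. A plug-in version covers unknown diffusivity and volatility.
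\end{abstract}

\section{Introduction}
When a stochastic partial differential equation (SPDE) is fitted to data, the reaction mechanism is often its least known ingredient, and the field is recorded at finitely many times and sites only. This article determines how accurately the reaction function can be recovered from such data. We study the stationary mild solution of
\begin{equation}\label{eq:SPDE}
\begin{cases}
dX_t(x)=\big(\vt\,\partial_x^2X_t(x)+f(X_t(x))\big)\,dt+\sigma\,dW_t(x),\qquad x\in(0,1),\\
X_t(0)=X_t(1)=0,
\end{cases}
\end{equation}
with space-time white noise $dW$, diffusivity $\vt>0$ and volatility $\sigma>0$. The data are the values of $X$ on a grid with time step $\Delta=T/N$ and space step $\delta\eqsim1/M$. The target is the function $f$ on an interval $\A=[-a,a]$.

\medskip
This problem was introduced by Hildebrandt and Trabs \cite{HT}, who regress semigroup-corrected time increments on the current state. Their main result (Theorem~3.3 and Corollary~3.8 in the arXiv version) bounds the squared risk of a least squares estimator in a $D$-dimensional space by
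\begin{equation}\label{eq:HT}
\|f-f_D^*\|_{L^2(\A)}^2+\frac DT+\Delta^\gamma+\frac1{M\Delta^2},\qquad\gamma<\frac12,
\end{equation}
where $f_D^*$ is the best approximation of $f$ in that space. They require $\Delta\to0$, $M\Delta^2\to\infty$, observations throughout $(0,1)$ and an assumption on the marginal densities of $X$. For $f$ of regularity $\alpha$, they deduce the rate $T^{-2\alpha/(2\alpha+1)}$ under a condition that forces $\Delta=o(T^{-2})$ and $M/T^5\to\infty$.

Later work has concentrated on other asymptotic regimes. Gaudlitz and Rei\ss{} \cite{GR} estimate a reaction intensity under small diffusivity and also treat discrete data. For observations which are continuous in time and space, Gaudlitz \cite{Ga} obtains minimax optimal nonparametric estimators from spatial ergodicity, and Altmeyer and Gaudlitz \cite{AG} prove optimal posterior contraction on growing domains. We know of no improvement of \eqref{eq:HT}, and of no lower bound for $f$ which reflects the discreteness of the data.

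\medskip
Our main result, Theorem~\ref{thm:main}, states that the minimax squared risk is of the order $h_*^{2\alpha}$ with
\begin{equation}\label{eq:hstar}
h_*:=\max\Big\{T^{-\frac1{2\alpha+1}},\ (MT)^{-\frac1{2\alpha+3}},\ N^{-\frac1{2\alpha+5}},\ (MN)^{-\frac1{2\alpha+7}}\Big\},
\end{equation}
for all $T\ge1$, $N\ge1$ and $M\ge4$. In particular, the rate $T^{-2\alpha/(2\alpha+1)}$ is attainable if and only if
\begin{equation}\label{eq:design}
\Delta\lesssim T^{-\frac4{2\alpha+1}}\qquad\text{and}\qquad M\gtrsim T^{\frac2{2\alpha+1}}.
\end{equation}
Moreover, three sensors read at a fixed frequency suffice for consistent estimation. The four terms in \eqref{eq:hstar} have a common origin. The field $X$ changes by an amount $h$ over a distance $h^2$ and over a time span $h^4$. A grid resolves a feature of $f$ of width $h$ only if $\delta\lesssim h^2$ and $\Delta\lesssim h^4$. Otherwise, the time horizon $T$ has to be replaced by
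\begin{equation}\label{eq:I}
\I(h):=\frac{T}{(1+\Delta/h^4)(1+\delta/h^2)},
\end{equation}
and $h_*$ is characterized by $h_*^{2\alpha+1}\I(h_*)\eqsim1$.

For the upper bound we do not use time increments. The invariant law of \eqref{eq:SPDE} is known to be a Gibbs measure, and we invert its three-point marginals exactly. This parallels drift estimation for ergodic diffusions through the invariant density, see \cite{Ku}. That low-frequency sampling leads to an ill-posed problem is also familiar from diffusions \cite{GHR}. Our variance bounds use a version of the It\^o--Tanaka trick \cite{FGP}. They are related to the Clark--Ocone argument in \cite{Ga} and to the averaging estimates in \cite{ABLM}. For the lower bound we represent the score of the discrete data by Malliavin calculus, an idea due to Gobet \cite{Go} which Amorino and Gloter \cite{AmG} have used for nonparametric lower bounds in diffusion models. We localize this idea on a Whitney decomposition of the complement of the grid.

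\medskip
Section~\ref{sec:model} contains the assumptions and the properties of the stationary distribution. The estimator is constructed and analyzed in Section~\ref{sec:est}, and Section~\ref{sec:lower} is devoted to its optimality. The proofs are given in Section~\ref{sec:proofs}.

\medskip
We write $A\lesssim A'$ if $A\le CA'$, and $A\eqsim A'$ if $A\lesssim A'\lesssim A$. The constants $C,c>0$ may depend on the fixed quantities $a,b,d,L,\alpha,K,\chi,B$ introduced below and, locally uniformly, on $(\sigma,\vt)$. They never depend on $f,h,T,N,M$. The norm of $L^p(\P)$ is $\|\cdot\|_p$, and $B^\beta:=B^\beta_{2,\infty}(\A)$ is the Besov space. We use the following standard facts, see \cite{Tr}. The space $B^\beta$ contains the Sobolev space $H^\beta$ and has a bounded extension operator to $\R$. It is an algebra for $\beta>1/2$ and embeds into $C^j$ for $\beta>j+1/2$. Finally, $\|u\|_{B^{\beta+j}}\eqsim\|u\|_{L^2}+\|u^{(j)}\|_{B^\beta}$ for $\beta>0$ and $j\in\N$.

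\section{Basic assumptions and regularity of the stationary distribution}\label{sec:model}
Let $(S(t))_{t\ge0}$ be the semigroup generated by $\vt\partial_x^2$ with Dirichlet boundary conditions, and let $G_t(x,y)$ be its kernel. We denote by $\Gamma_t(x)$ the corresponding heat kernel on $\R$, with $\Gamma_t:=0$ for $t\le0$. The state space of $X$ is $E:=\{u\in C([0,1]):u(0)=u(1)=0\}$. For fixed $L>0$ and $d\in\N$, we assume:
\begin{itemize}
\item[(F)] $f\in C^1(\R)$ satisfies $|f(z)|+|f'(z)|\le L(1+|z|)^d$ and $\sgn(z)f(z)\le L$ for all $z\in\R$.
\end{itemize}
With suitable constants, this holds for all polynomials of odd degree with negative leading coefficient. More generally, it holds for every $f$ covered by the ergodicity criterion in \cite[Proposition~2.1]{HT}. Higher regularity is required on $\A$ only. For $\alpha\ge1$, our parameter set is
\[
\mathcal F_\alpha:=\{f:\ f\text{ satisfies (F) and }\|f\|_{B^\alpha}\le L\}.
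\]

Set $F(z):=\int_0^zf(w)\,dw$ and $v:=\sigma^2/(2\vt)$. Let $\pi_0$ be the law of $\sqrt v$ times a standard Brownian bridge, and define the probability measure
\begin{equation}\label{eq:gibbs}
\pi_f(du):=\frac1{Z_f}\exp\Big(\frac2{\sigma^2}\int_0^1F(u(x))\,dx\Big)\,\pi_0(du).
\end{equation}
The next proposition is essentially known, see \cite[Section~8.6]{DZ} and \cite{GM}. We include a proof since we need uniformity in $f$.

\begin{prop}\label{prop:erg}
Grant (F). Equation \eqref{eq:SPDE} has a unique global mild solution in $E$ for every initial value, and its transition semigroup $(P_t)$ has the invariant measure $\pi_f$. Moreover, $\int\|u\|_\infty^p\,\pi_f(du)\le C_p$ for all $p\ge1$, and
\[
\beta_X(t):=\int\|P_t(u,\cdot)-\pi_f\|_{\mathrm{TV}}\,\pi_f(du)\lesssim\e^{-ct},\qquad t\ge0.
\]
\end{prop}
From now on $X$ is the stationary solution, which we extend together with $W$ to all $t\in\R$.

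\subsection{Observation scheme}
As in \cite{HT}, we fix $b\in[0,1/2)$ and observe $X_{t_i}(y_k)$ for $0\le i\le N$ and $0\le k\le M$, where
\[
t_i=i\Delta,\qquad y_k=b+k\delta,\qquad\Delta=\frac TN,\qquad\delta=\frac{1-2b}M.
\]
The $\sigma$-field generated by the data is denoted by $\mathcal X$. We always assume $T\ge1$, while $\Delta$ may be arbitrarily small or large. For the construction of the estimator, let $M\ge4$ and
\[
n:=\lfloor M/4\rfloor,\qquad s:=n\delta,\qquad J:=\{k\in\N:|k-M/2|\le M/8\}.
\]
Then $s\eqsim1$, $|J|\eqsim M$ and $y_{k\pm n}\in[1/8,7/8]$ for $k\in J$. We will use the triples
\[
\mathbf X_{ik}:=\big(X_{t_i}(y_{k-n}),\,X_{t_i}(y_k),\,X_{t_i}(y_{k+n})\big),\qquad 0\le i<N,\ k\in J.
\]

\subsection{Regularity of the marginal densities}
For $x>0$ and $z,w\in\R$, let $B^{z,w}$ be a Brownian bridge with variance parameter $v$ from $z$ to $w$ on $[0,x]$. The Feynman--Kac kernel
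\[
q_x(z,w):=\frac{\e^{-(z-w)^2/(2vx)}}{\sqrt{2\pi vx}}\,\E\exp\Big(\frac2{\sigma^2}\int_0^xF(B_r^{z,w})\,dr\Big)
\]
is positive and symmetric in $(z,w)$. By \eqref{eq:gibbs} and the Markov property of the Brownian bridge, the vector $(X_t(x_1),X_t(x_2),X_t(x_3))$ with $0<x_1<x_2<x_3<1$ has the density
\begin{equation}\label{eq:marg}
(\xi,z,\eta)\mapsto q_{x_1}(0,\xi)\,q_{x_2-x_1}(\xi,z)\,q_{x_3-x_2}(z,\eta)\,q_{1-x_3}(\eta,0)\big/q_1(0,0).
\end{equation}
The following result makes an assumption on the marginal densities unnecessary.

\begin{prop}\label{prop:reg}
Let $f\in\mathcal F_\alpha$ and $U:=-8\vt\sigma^{-4}F$. Then $q_x\in C^3(\R^2)$ and
\begin{equation}\label{eq:FK}
\tfrac2v\,\partial_xq_x(z,w)=\big(\partial_z^2-U(z)\big)q_x(z,w)=\big(\partial_w^2-U(w)\big)q_x(z,w).
\end{equation}
For fixed $x_0>0$, we have uniformly in $x\in[x_0,1]$ and $z,w\in\A$ that
\[
q_x(z,w)\eqsim1\qquad\text{and}\qquad\|\partial_w^jq_x(\cdot,w)\|_{B^{\alpha+3}}\lesssim1,\quad j=0,1,2.
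\]
\end{prop}

\section{Nonparametric estimation of the nonlinearity}\label{sec:est}
We first treat $(\sigma,\vt)$ as known, and we drop this assumption in Section~\ref{subsec:plug}.

\subsection{An inversion formula}
Let $p$ be the average over $k\in J$ of the densities of $\mathbf X_{0k}$. All triples have the same spacing, so \eqref{eq:marg} shows that
\begin{equation}\label{eq:p}
p(\xi,z,\eta)=A(\xi,\eta)\,q_s(\xi,z)\,q_s(z,\eta),\qquad A(\xi,\eta):=\frac1{|J|}\sum_{k\in J}\frac{q_{y_k-s}(0,\xi)\,q_{1-y_k-s}(\eta,0)}{q_1(0,0)}.
\end{equation}
Fix $\chi\in C_c^\infty((-a,a))$ with $\chi\ge0$ and $\int\chi=1$, and put $\bar\chi(\xi,\eta):=\chi(\xi)\chi(\eta)$. For functions $\phi$ on $\A^3$, define
\[
\T\phi(z,w):=\int\chi(\eta)\phi(w,z,\eta)\,d\eta-\frac12\iint\bar\chi(\xi,\eta)\phi(\xi,z,\eta)\,d\xi\,d\eta.
\]
Write $\ell:=\log p$ and indicate partial derivatives by subscripts. For $z\in\A$, let $\rho(z):=\iint\bar\chi\,p\,d\xi\,d\eta$ and
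\begin{align}
\mathcal R(z):={}&\sum_{w\in\{\xi,\eta\}}\iint\Big[\partial_w(\bar\chi p)\,\ell_{zw}+2\bar\chi p\,\Big(\T\ell_z(z,w)\,\T\ell_{zz}(z,w)-\T\ell_z(w,z)\,\ell_{zw}\Big)\Big]\,d\xi\,d\eta\nonumber\\
&-\iint\bar\chi p\,\big(3\ell_z\ell_{zz}+\ell_z^3\big)\,d\xi\,d\eta.\label{eq:R}
\end{align}
Here $w$ stands for either of the two integration variables, and $p$ and the derivatives of $\ell$ outside of $\T$ are evaluated at $(\xi,z,\eta)$.

\begin{prop}\label{prop:inv}
For $f\in\mathcal F_\alpha$ and $z\in\A$, we have
\begin{equation}\label{eq:inv}
f(z)=-\frac{\sigma^4}{16\vt}\cdot\frac{\rho'''(z)+\mathcal R(z)}{\rho(z)}.
\end{equation}
\end{prop}

The identity is exact for every $M\ge4$. Its right hand side involves three derivatives of a univariate function, but only two derivatives of the trivariate density $p$. These two estimation problems turn out to have the same stochastic error.

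\subsection{Construction and analysis of the estimator}
Let $K\in C_c^\infty((0,1))$ satisfy $\int K=1$ and $\int u^jK(u)\,du=0$ for $1\le j\le\lfloor\alpha\rfloor$. For $0<h\le1\wedge a$ and $z\in\A$, put $K_{h,z}(u):=h^{-1}K(\sgn(z)u/h)$ with $\sgn(0):=1$. Then $K_{h,z}(z-\cdot)$ is supported in $\A$. For $\mathbf z\in\A^3$, let $K_{h,\mathbf z}(\mathbf u):=\prod_{j=1}^3K_{h,z_j}(u_j)$. We estimate $\partial^\beta p$, for multi-indices $|\beta|\le2$, and $\rho'''$ by
\begin{align*}
\tilde p_\beta(\mathbf z)&:=\frac1{N|J|}\sum_{i=0}^{N-1}\sum_{k\in J}(\partial^\beta K_{h,\mathbf z})(\mathbf z-\mathbf X_{ik}),\\
\tilde\rho_3(z)&:=\frac1{N|J|}\sum_{i=0}^{N-1}\sum_{k\in J}\bar\chi\big(X_{t_i}(y_{k-n}),X_{t_i}(y_{k+n})\big)\,K_{h,z}'''\big(z-X_{t_i}(y_k)\big).
\end{align*}
By Proposition~\ref{prop:reg}, there is a constant $B$ such that $p\ge1/B$ and $|\partial^\beta p|\le B$ on $\A^3$, and $|\rho'''|\le B$ on $\A$, for all $f\in\mathcal F_\alpha$ and $M\ge4$. Let $\hat p_\beta$ and $\hat\rho_3$ be the estimators truncated to these ranges. The derivatives of $\ell$ in \eqref{eq:R} are rational functions of $(\partial^\beta p)_{|\beta|\le2}$. Substituting $\hat p_\beta$ for $\partial^\beta p$ in $\rho$ and $\mathcal R$, we obtain $\hat\rho$ and $\hat{\mathcal R}$, and we define
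\begin{equation}\label{eq:fhat}
\hat f_h:=-\frac{\sigma^4}{16\vt}\cdot\frac{\hat\rho_3+\hat{\mathcal R}}{\hat\rho}.
\end{equation}

\begin{thm}\label{thm:upper}
Let $\alpha\ge1$, $M\ge4$ and $0<h\le1\wedge a$. Then
\[
\sup_{f\in\mathcal F_\alpha}\E\big(\|\hat f_h-f\|_{L^2(\A)}^2\big)\lesssim h^{2\alpha}+\frac1{Th}\Big(1+\frac\Delta{h^4}\Big)\Big(1+\frac\delta{h^2}\Big).
\]
For $h=(1\wedge a)h_*$, the right hand side is of the order $h_*^{2\alpha}$.
\end{thm}

This bound should be compared with \eqref{eq:HT} for $D\eqsim1/h$. There is no additive discretization error. The mesh sizes only inflate the variance, and they do so only if $\Delta>h^4$ or $\delta>h^2$. For $\Delta\le1$, even the crude choice $h\eqsim T^{-1/(2\alpha+1)}\vee\Delta^{1/4}\vee\delta^{1/2}$ replaces $\Delta^\gamma+1/(M\Delta^2)$ by the smaller quantity $\Delta^{\alpha/2}+M^{-\alpha}$.

The main step of the proof is the following estimate for the empirical characteristic function
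\[
\hat\varphi(\zeta):=\frac1{N|J|}\sum_{i=0}^{N-1}\sum_{k\in J}\exp(\mathrm i\,\zeta\cdot\mathbf X_{ik}),\qquad\zeta\in\R^3.
\]
It quantifies how fast oscillating functions of $X$ decorrelate in time and in space.

\begin{prop}\label{prop:var}
Grant (F) and let $M\ge4$. With $\langle\zeta\rangle:=1\vee|\zeta|$, we have
\[
\Var\big(\hat\varphi(\zeta)\big)\lesssim e(\zeta):=\Big(\frac1N+\frac1{T\langle\zeta\rangle^4}\Big)\Big(\delta+\frac1{\langle\zeta\rangle^2}\Big).
\]
\end{prop}

\subsection{Estimation of $f$ with unknown diffusivity and volatility}\label{subsec:plug}
Apart from the truncation level, $\hat f_h$ depends on the parameters only through the factor $\sigma^4/\vt$. This quantity is identified by the temporal quadratic variation
\[
V:=\frac1{N\sqrt\Delta}\sum_{i=0}^{N-1}\big(X_{t_{i+1}}(y_k)-X_{t_i}(y_k)\big)^2
\]
at a single site $y_k$ with $k\in J$, whose high-frequency limit is $\sigma^2/\sqrt{\pi\vt}$, cf.\ \cite{BT,HT}. Suppose that $(\sigma,\vt)$ lies in a known compact set $\Theta\subset(0,\infty)^2$. Choose $B$ so large that it is admissible, and exceeds $\sigma^2/\sqrt{\pi\vt}$, throughout $\Theta$. Let $\check f_h$ be given by \eqref{eq:fhat} with $\pi(V\wedge B)^2$ in place of $\sigma^4/\vt$.

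\begin{thm}\label{thm:plug}
Let $\alpha\ge1$, $M\ge4$, $\Delta\le1$ and $h=(1\wedge a)h_*$. Uniformly in $f\in\mathcal F_\alpha$ and $(\sigma,\vt)\in\Theta$,
\[
\E\big(\|\check f_h-f\|_{L^2(\A)}^2\big)\lesssim h_*^{2\alpha}+\Delta^{3/2}\log^2(\e/\Delta).
\]
\end{thm}
Thus, the improvement over \eqref{eq:HT} does not rely on knowing the parameters. For $\alpha<3$, the additional term is negligible under \eqref{eq:design}.

\section{Lower bound and minimax rate}\label{sec:lower}
Our main result shows that $\hat f_h$ is rate optimal in all sampling regimes.

\begin{thm}\label{thm:main}
Let $\alpha\ge1$. For all $T\ge1$, $N\ge1$ and $M\ge4$,
\[
\inf_{\hat f}\sup_{f\in\mathcal F_\alpha}\E\big(\|\hat f-f\|_{L^2(\A)}^2\big)\eqsim T^{-\frac{2\alpha}{2\alpha+1}}+(MT)^{-\frac{2\alpha}{2\alpha+3}}+N^{-\frac{2\alpha}{2\alpha+5}}+(MN)^{-\frac{2\alpha}{2\alpha+7}},
\]
where the infimum is taken over all $\mathcal X$-measurable estimators. The lower bound holds for all $M\ge1$.
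\end{thm}

Comparing the four terms gives the following consequences.

\begin{cor}
Let $\alpha\ge1$ and $M\ge4$.
\begin{enumerate}[(i)]
\item The minimax risk is of the order $T^{-2\alpha/(2\alpha+1)}$ if and only if \eqref{eq:design} holds.
\item If $\Delta$ and $M$ are fixed, it is of the order $N^{-2\alpha/(2\alpha+7)}$.
\item Uniformly consistent estimation is possible if and only if $T\to\infty$ and $N\to\infty$.
\end{enumerate}
\end{cor}
For $\alpha=2$, for instance, the rate $T^{-4/5}$ is reached with $MN\eqsim T^{11/5}$ observations, and not with fewer. The sufficient condition in \cite{HT} requires $MN/T^8\to\infty$.

The lower bound rests on an estimate for the Fisher information. For adapted random fields $c$, we write $W(c):=\iint c(t,x)\,W(dt,dx)$ for the It\^o integral. For $g\in C_c^\infty(\R)$, let $g^{[0]}:=g$ and $g^{[j+1]}(z):=\int_{-\infty}^zg^{[j]}(w)\,dw$. By \eqref{eq:gibbs} and Girsanov's theorem, the score of the continuous observation $(X_t)_{0\le t\le T}$ at $f\in C_c^\infty(\R)$ in the direction $g$ is
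\begin{equation}\label{eq:score}
\mathcal S(g)=\frac1\sigma W\big(g(X)\1_{(0,T]}\big)+\frac2{\sigma^2}\int_0^1\big(g^{[1]}(X_0(x))-\E\,g^{[1]}(X_0(x))\big)\,dx.
\end{equation}
The Fisher information of the grid values is the quadratic form $I_f(g):=\|\E(\mathcal S(g)\,|\,\mathcal X)\|_2^2$. We call $g$ \emph{$h$-oscillating of order $m$} if $|g^{[j]}|\le h^j\1_{[a/2,a]}$ for $0\le j\le m$.

\begin{prop}\label{prop:info}
Let $f\in C_c^\infty(\R)$ satisfy $|f|\le\1_{[a/2,a]}$ and $|f'|\le\vt\pi^2/2$. If $0<h\le1$ and $g$ is $h$-oscillating of order $5$, then
\[
I_f(g)\lesssim1+\I(h).
\]
\end{prop}

Up to constants, $\I(h)$ is the volume of the set of points within time $h^4$ and distance $h^2$ of the grid. The proposition says that the rest of the space-time domain contributes no more information than this set.

\begin{rem}
Three questions are not settled here. The upper bound does not cover $M\le3$, which for $b=0$ means at most two informative sites. The bandwidth depends on $\alpha$, and we do not study a data-driven choice like the one in \cite{HT}. Finally, we do not claim that the additional term in Theorem~\ref{thm:plug} is optimal.
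\end{rem}

\section{Proofs}\label{sec:proofs}
We treat the stationary distribution, the estimator and the lower bound in turn.

\subsection{Proofs for the stationary distribution}
\begin{proof}[Proof of Proposition~\ref{prop:erg}]
\emph{Step 1: A priori bound.} If $|y|>|z|$, then $y$ and $y+z$ have the same sign. Otherwise $|y+z|\le2|z|$. Hence, (F) implies $\sgn(y)f(y+z)\le C(1+|z|)^d$. The stochastic convolution $Z_t:=\sigma\int_0^tS(t-r)\,dW_r$ satisfies $\sup_t\E\|Z_t\|_\infty^p<\infty$ for all $p$, see \cite[Lemma~5.1]{HT}. Since $f$ is locally Lipschitz, there is a unique local solution with $X_0=u$, and $Y:=X-Z$ solves $\partial_tY=\vt\partial_x^2Y+f(Y+Z)$. Let
\[
\bar Y_t:=S(t)|u|+C\int_0^tS(t-r)(1+|Z_r|)^d\,dr\ge0.
\]
The functions $\pm Y-\bar Y$ are subsolutions of the heat equation wherever they are positive. The weak maximum principle yields $|Y|\le\bar Y$. Thus, the solution is global and
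\begin{equation}\label{eq:lyap}
\E\|X_t\|_\infty\le C\e^{-ct}\|u\|_\infty+C.
\end{equation}

\emph{Step 2: Invariance.} We have $F(z)\le L|z|$ and $|F(z)|\lesssim(1+|z|)^{d+1}$. Fernique's theorem and Jensen's inequality give $Z_f\eqsim1$, and the moment bounds follow from the Cauchy--Schwarz inequality. For bounded Lipschitz $f$, the invariance of \eqref{eq:gibbs} is the classical result on gradient systems \cite[Section~8.6]{DZ}. In general, multiply $f$ by a smooth cutoff with values in $[0,1]$ which equals one on $[-m,m]$, and call the product $f_m$. The antiderivatives remain bounded above by $L|z|$, so $\pi_{f_m}\to\pi_f$ in total variation by dominated convergence. The solutions for $f_m$ and $f$ agree until they leave $[-m,m]$. Hence, invariance passes to the limit.

\emph{Step 3: Mixing.} Fix $t_*$ with $C\e^{-ct_*}\le1/2$ in \eqref{eq:lyap}, and let $\|u\|_\infty\le R$. The process $\tilde X_t:=Z_t+(1-t/t_*)S(t)u$ starts in $u$ and ends in $Z_{t_*}$. It solves \eqref{eq:SPDE} with $\sigma\,dW_t$ replaced by $\sigma\,dW_t-(f(\tilde X_t)+S(t)u/t_*)\,dt$. By Girsanov's theorem, the relative entropy of the law $\mu$ of $Z_{t_*}$ with respect to $P_{t_*}(u,\cdot)$ is at most
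\[
\frac1{2\sigma^2}\,\E\int_0^{t_*}\|f(\tilde X_t)+S(t)u/t_*\|_{L^2}^2\,dt\le C_R.
\]
For two such initial values $u,u'$, let $\varrho,\varrho'$ be the densities of $\mu$ with respect to $P_{t_*}(u,\cdot)$ and $P_{t_*}(u',\cdot)$. Then $\int\log_+\varrho\,d\mu\le C_R+1$, likewise for $\varrho'$, and Jensen's inequality gives
\[
1-\|P_{t_*}(u,\cdot)-P_{t_*}(u',\cdot)\|_{\mathrm{TV}}\ge\int\frac{d\mu}{\varrho\vee\varrho'}\ge\e^{-2C_R-2}.
\]
This bound and \eqref{eq:lyap} are the hypotheses of Harris' theorem for the Lyapunov function $\|\cdot\|_\infty$, see \cite{HM} and \cite[Section~3]{Ha}. It yields $\|P_t(u,\cdot)-\pi_f\|_{\mathrm{TV}}\le C\e^{-ct}(1+\|u\|_\infty)$, with constants determined by those in the two hypotheses. It remains to integrate with respect to $\pi_f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
On compact subsets of $(0,\infty)\times\R^2$, we have $q\eqsim1$. Indeed, the upper bound follows from $F(z)\le L|z|$ and the lower bound from Jensen's inequality. For bounded $F$, equation \eqref{eq:FK} is the Feynman--Kac formula combined with symmetry. It extends to our $F$ by the truncation used above and interior Schauder estimates \cite[Chapter~3]{Fr}.

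The coefficient $U$ does not depend on $x$ and is bounded in $C^2$ on compact sets. Applying the interior estimates repeatedly to difference quotients in $x$, we see that every $\partial_x^iq$ solves \eqref{eq:FK} and is locally bounded, uniformly in $f$. Equation \eqref{eq:FK} expresses $\partial_z^2$ and $\partial_w^2$ through $\partial_x$ and $U$. Hence, $\partial_x^i\partial_z^j\partial_w^{j'}q$ is locally bounded for all $i$ and all $j,j'\le4$. In particular, $q_x\in C^3(\R^2)$.

Now fix $j\le2$ and $w\in\A$. The functions $u_i:=\partial_x^i\partial_w^jq_x(\cdot,w)$ are bounded in $B^2$ and satisfy
\[
u_i''=\tfrac2vu_{i+1}+Uu_i,\qquad\text{where }\|U\|_{B^{\alpha+1}}\lesssim1.
\]
If every $u_i$ is bounded in $B^\beta$ for some $\beta\ge2$, then by the algebra property every $u_i$ is bounded in $B^{(\beta+2)\wedge(\alpha+3)}$. Finitely many iterations prove the claim.
\end{proof}

\subsection{Proofs for the estimator of $f$}
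\begin{proof}[Proof of Proposition~\ref{prop:inv}]
Let $\kappa:=\log q_s$, and let numerical subscripts denote derivatives in the first and second argument. By \eqref{eq:FK}, we have at $(z,w)$
\[
\kappa_{11}+\kappa_1^2-U(z)=\kappa_{22}+\kappa_2^2-U(w).
\]
Differentiation in $z$ gives
\begin{equation}\label{eq:comm}
U'(z)=\kappa_{111}-\kappa_{122}+2\kappa_1\kappa_{11}-2\kappa_2\kappa_{12}.
\end{equation}
From \eqref{eq:p} and the symmetry of $\kappa$, we get $\ell_z=\kappa_1(z,\xi)+\kappa_1(z,\eta)$. Consequently,
\[
\kappa_1(z,w)=\T\ell_z(z,w),\qquad\kappa_2(z,w)=\T\ell_z(w,z),\qquad\kappa_{11}(z,w)=\T\ell_{zz}(z,w).
\]
Moreover, $\kappa_{12}(z,w)=\ell_{zw}$ and $\kappa_{122}(z,w)=\ell_{zww}$ for $w\in\{\xi,\eta\}$. Adding \eqref{eq:comm} for $w=\xi$ and $w=\eta$, we obtain
\[
2U'(z)=\ell_{zzz}+\sum_{w\in\{\xi,\eta\}}\Big[-\ell_{zww}+2\T\ell_z(z,w)\,\T\ell_{zz}(z,w)-2\T\ell_z(w,z)\,\ell_{zw}\Big].
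\]
Multiply by $\bar\chi p$ and integrate over $(\xi,\eta)$. Using $p\,\ell_{zzz}=p_{zzz}-p(3\ell_z\ell_{zz}+\ell_z^3)$ and integrating the terms $\ell_{zww}$ by parts once, we arrive at $2U'\rho=\rho'''+\mathcal R$. Finally, $U'=-8\vt\sigma^{-4}f$.
\end{proof}

The next lemma is used for both the upper and the lower bound. For $\mathbf x\in(0,1)^m$, let $C_\tau:=\sigma^2\int_0^\tau(G_{2u}(x_j,x_l))_{j,l\le m}\,du$ be the covariance matrix of the stochastic convolution at time $\tau$ and at the sites $\mathbf x$. For $\Phi\in C_b^2(\R^m)$, let $\Phi_\tau$ be the convolution of $\Phi$ with $\mathcal N(0,C_\tau)$. We abbreviate
\[
\mathcal Z(dr,dy):=\sigma W(dr,dy)+f(X_r(y))\,dy\,dr.
\]

\begin{lem}\label{lem:ito}
For $r_0<t$ and $\mathbf m_r:=(S(t-r)X_r)(\mathbf x)$, we have
\[
\Phi(X_t(\mathbf x))=\Phi_{t-r_0}(\mathbf m_{r_0})+\int_{r_0}^t\int_0^1\sum_{j=1}^m\partial_j\Phi_{t-r}(\mathbf m_r)\,G_{t-r}(x_j,y)\,\mathcal Z(dr,dy).
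\]
\end{lem}
\begin{proof}
By the mild formulation, $\mathbf m_r=\mathbf m_{r_0}+\int_{r_0}^r\int_0^1G_{t-u}(\mathbf x,y)\,\mathcal Z(du,dy)$. This semimartingale has the covariation $C_{t-r_0}-C_{t-r}$. In It\^o's formula for $\Phi_{t-r}(\mathbf m_r)$, the second order term therefore cancels the time derivative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
\emph{Step 1: Representation.} Let $\mathbf x=(y_{k-n},y_k,y_{k+n})$ with $k\in J$. These sites stay away from the boundary and from each other. For small $\tau$, the diagonal entries of $C_\tau$ are thus of the order $\sqrt\tau$, and the other entries are $O(\e^{-c/\tau})$. Since $C_\tau$ increases in $\tau$, we get $\zeta^\top C_\tau\zeta\gtrsim|\zeta|^2(\sqrt\tau\wedge1)$ for all $\tau>0$. For $\Phi(\mathbf z)=\e^{\mathrm i\zeta\cdot\mathbf z}$, this gives
\[
|\nabla\Phi_\tau|\le|\zeta|\exp\big(-c|\zeta|^2(\sqrt\tau\wedge1)\big).
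\]
Further, for $j\in\{-1,0,1\}$,
\[
\Big\|\frac1{|J|}\sum_{k\in J}G_\tau(y_{k+jn},\cdot)\Big\|_{L^2}^2=\frac1{|J|^2}\sum_{k,l\in J}G_{2\tau}(y_{k+jn},y_{l+jn})\lesssim\Big(1+\frac\delta{\sqrt\tau}\Big)\e^{-c\tau}.
\]
Here we used $G_{2\tau}(x,y)\le\Gamma_{2\tau}(x-y)$ for $\tau\le1$ and the spectral expansion for $\tau>1$.

Apply Lemma~\ref{lem:ito} to every term of $\hat\varphi(\zeta)$ and let $r_0\to-\infty$. Since $\mathbf m_{r_0}\to0$ in $L^2(\P)$, we obtain
\[
\hat\varphi(\zeta)=\text{const}+\int_{-\infty}^T\int_0^1H_r(y)\,\mathcal Z(dr,dy),
\]
where $H_r$ is a function of $X_r$ which obeys the deterministic bound
\[
\|H_r\|_{L^2}\lesssim u(r):=\frac1N\sum_{i<N:\,t_i>r}\lambda(t_i-r),\qquad\lambda(\tau):=|\zeta|\,\e^{-c|\zeta|^2(\sqrt\tau\wedge1)}\big(1+\sqrt\delta\,\tau^{-1/4}\big)\e^{-c\tau}.
\]

\emph{Step 2: Variance.} By the It\^o isometry, the stochastic integral has a variance $\lesssim\int u^2$. The drift part equals $\int Y_r\,dr$ with $Y_r:=\int_0^1H_r(y)f(X_r(y))\,dy$. Proposition~\ref{prop:erg} gives $\|Y_r\|_4\lesssim u(r)$, and Davydov's inequality \cite[Chapter~1]{Ri} yields
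\[
|\Cov(Y_r,Y_{r'})|\lesssim\beta_X(|r-r'|)^{1/2}\|Y_r\|_4\|Y_{r'}\|_4\lesssim\e^{-c|r-r'|}u(r)u(r').
\]
So the variance of the drift part is $\lesssim\int u^2$, too. As $\lambda$ is nonincreasing,
\[
\int u^2\le\frac1N\int_0^\infty\lambda(\tau)\Big(\lambda(\tau)+2\sum_{l\ge1}\lambda(\tau+l\Delta)\Big)\,d\tau\le\frac{\|\lambda\|_{L^2}^2}N+\frac{2\|\lambda\|_{L^1}^2}T.
\]
Substituting $\tau=\langle\zeta\rangle^{-4}\tau'$, we find $\|\lambda\|_{L^2}^2\lesssim\langle\zeta\rangle^{-2}+\delta$ and $\|\lambda\|_{L^1}^2\lesssim\langle\zeta\rangle^{-6}+\delta\langle\zeta\rangle^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\emph{Step 1: Stability.} On the truncation ranges, $\ell_z$, $\ell_{zz}$ and $\ell_{zw}$ are bounded Lipschitz functions of $(\partial^\beta p)_{|\beta|\le2}$, and $\rho,\hat\rho\ge1/B$. The operator $\T$ is bounded from $L^r(\A^3)$ to $L^r(\A^2)$ for $r\in\{2,\infty\}$. Truncation does not increase the error. Therefore, \eqref{eq:inv} and \eqref{eq:fhat} imply
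\[
\|\hat f_h-f\|_{L^2(\A)}\lesssim\|\tilde\rho_3-\rho'''\|_{L^2(\A)}+\sum_{|\beta|\le2}\|\tilde p_\beta-\partial^\beta p\|_{L^2(\A^3)}.
\]

\emph{Step 2: Bias.} The operator $\mathcal Ku(z):=\int K_{h,z}(z-w)u(w)\,dw$ is bounded on $L^2(\A)$, uniformly in $h$. Extending $u$ to $\R$ and using the vanishing moments of $K$ gives the standard bound $\|\mathcal Ku-u\|_{L^2(\A)}\lesssim h^\alpha\|u\|_{B^\alpha}$. We have $\E\tilde\rho_3=\mathcal K\rho'''$ and $\E\tilde p_\beta=\mathcal K_1\mathcal K_2\mathcal K_3\,\partial^\beta p$, where $\mathcal K_j$ acts on the $j$-th variable.

By \eqref{eq:p}, Proposition~\ref{prop:reg} and the algebra property, $\|\rho'''\|_{B^\alpha}\lesssim1$. For the same reason, $\partial^\beta p$ is bounded in $B^\alpha$ as a function of any one variable, uniformly in the other two. In view of
\[
\mathcal K_1\mathcal K_2\mathcal K_3-\mathrm{Id}=(\mathcal K_1-\mathrm{Id})+\mathcal K_1(\mathcal K_2-\mathrm{Id})+\mathcal K_1\mathcal K_2(\mathcal K_3-\mathrm{Id}),
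\]
all biases are $\lesssim h^\alpha$.

\emph{Step 3: Variance.} On each orthant, $\tilde p_\beta$ is the convolution of a fixed kernel with the empirical measure of the $\mathbf X_{ik}$. Let $\widehat K$ be the Fourier transform of $K$. Plancherel's identity and Proposition~\ref{prop:var} give
\[
\E\|\tilde p_\beta-\E\tilde p_\beta\|_{L^2(\A^3)}^2\lesssim\int_{\R^3}\langle\zeta\rangle^4e(\zeta)\prod_{j=1}^3|\widehat K(h\zeta_j)|^2\,d\zeta.
\]
Similarly, on each half-line, $\tilde\rho_3$ is a convolution with a random measure. The Fourier transform of this measure is $\zeta_2\mapsto\iint\tilde\chi(\zeta_1,\zeta_3)\hat\varphi(\zeta)\,d\zeta_1\,d\zeta_3$ for a Schwartz function $\tilde\chi$. As $e(\zeta)$ decreases in $|\zeta|$, Minkowski's inequality bounds its variance by $Ce(0,\zeta_2,0)$. Hence,
\[
\E\|\tilde\rho_3-\E\tilde\rho_3\|_{L^2(\A)}^2\lesssim\int_\R\langle\zeta_2\rangle^6e(0,\zeta_2,0)\,|\widehat K(h\zeta_2)|^2\,d\zeta_2.
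\]
Since $\langle\zeta\rangle^4e(\zeta)=T^{-1}(1+\Delta\langle\zeta\rangle^4)(\delta+\langle\zeta\rangle^{-2})$, both integrals are at most a constant times
\[
\frac1{Th}+\frac\delta{Th^3}+\frac1{Nh^5}+\frac\delta{Nh^7}=\frac1{h\,\I(h)}.
\]
For $h=h_*$, each of these four terms is $\lesssim h_*^{2\alpha}$, and at least one is $\gtrsim h_*^{2\alpha}$. Thus,
\begin{equation}\label{eq:balance}
h_*^{2\alpha+1}\,\I(h_*)\eqsim1,
\end{equation}
which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plug}]
The quotient in \eqref{eq:fhat} is bounded and $N^{-1}\le h_*^{2\alpha}$. So it suffices to show
\[
\|V-\sigma^2/\sqrt{\pi\vt}\|_2\lesssim N^{-1/2}+\Delta^{3/4}\log(\e/\Delta).
\]
Write $y=y_k$ and $X=X^0+X^1$ with $X_t^0:=\sigma\int_{-\infty}^tS(t-r)\,dW_r$ and $X_t^1:=\int_{-\infty}^tS(t-r)f(X_r)\,dr$. Let $V^0$ be defined like $V$ with $X^0$ in place of $X$.

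The Gaussian process $X^0_\cdot(y)$ has the covariance function $c(t)=\frac{\sigma^2}2\int_{|t|}^\infty G_u(y,y)\,du$. Its increments have the variance $2(c(0)-c(\Delta))=\sigma^2\sqrt{\Delta/(\pi\vt)}+O(\Delta^2)$. Since $|c''(t)|\lesssim t^{-3/2}$ for $t>0$, their covariance at lag $j\ge1$ is $O(\sqrt\Delta\,j^{-3/2})$. Isserlis' formula gives $\|V^0-\sigma^2/\sqrt{\pi\vt}\|_2\lesssim N^{-1/2}+\Delta^{3/2}$.

From $\|\partial_rG_r(y,\cdot)\|_{L^1}\lesssim r^{-1}\e^{-cr}$ and Proposition~\ref{prop:erg}, we get
\[
\|X^1_{t+\Delta}(y)-X^1_t(y)\|_4\lesssim\Delta+\int_0^\infty\|G_{r+\Delta}(y,\cdot)-G_r(y,\cdot)\|_{L^1}\,dr\lesssim\Delta\log(\e/\Delta).
\]
The increments of $X^0$ are of the order $\Delta^{1/4}$ in $L^4(\P)$. By H\"older's inequality, $\|V-V^0\|_2\lesssim\Delta^{3/4}\log(\e/\Delta)$.
\end{proof}

\subsection{Proofs for the lower bound}
Until the end of the proof of Proposition~\ref{prop:info}, let $f$ and $h$ be as in that proposition, and put $\dd(y):=y\wedge(1-y)$. As $F$ is bounded, $\pi_f\le C\pi_0$. Under $\pi_0$, the value at $y$ has the law $\mathcal N(0,vy(1-y))$. Hence,
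\begin{equation}\label{eq:tail}
\P\big(|X_t(y)|\ge a/2\big)\lesssim\e^{-c/\dd(y)}.
\end{equation}
We begin with an averaging estimate.

\begin{lem}\label{lem:avg}
Let $g$ be $h$-oscillating of order $4$. Let $\phi\in L^2(\R\times(0,1))$ be deterministic and vanish outside a time interval of length one. Then
\[
\Big\|\iint\phi(t,y)\,g(X_t(y))\,dy\,dt\Big\|_4\lesssim h^3\,\|\dd\,\phi\|_{L^2}.
\]
\end{lem}
\begin{proof}
Let the time interval be $[r_0+1,r_0+2]$. We use Lemma~\ref{lem:ito} with $\Phi=g$ at a single site $y$, and we write $g_{\tau,y}$ for $\Phi_\tau$ and $c_\tau(y)$ for $C_\tau$. Since $G_u(y,y)\gtrsim u^{-1/2}$ for $u\le2\dd(y)^2$, we have
\[
c_\tau(y)\gtrsim\sqrt\tau\wedge\dd(y)\gtrsim\sqrt\tau\,\dd(y),\qquad\tau\le2.
\]
Let $Z\sim\mathcal N(0,1)$ be independent of $X$, and let $\mathrm{He}_m$ be the Hermite polynomials. Gaussian integration by parts yields, for $m\le4$ and $j\in\{0,1\}$,
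\[
g_{\tau,y}^{(j)}(z)=c_\tau(y)^{-(m+j)/2}\,\E\Big(g^{[m]}\big(z+\sqrt{c_\tau(y)}\,Z\big)\,\mathrm{He}_{m+j}(Z)\Big).
\]
We insert $z=(S(\tau)X_r)(y)$. If $X_r$ had the law $\pi_0$, then $z+\sqrt{c_\tau(y)}Z$ would be $\mathcal N(0,vy(1-y))$-distributed, because $\pi_0$ is invariant for the linear equation. Since $\pi_f\le C\pi_0$, this variable satisfies the tail bound \eqref{eq:tail}. The factor $\e^{-c/\dd(y)}$ absorbs all negative powers of $\dd(y)$, so H\"older's inequality gives
\begin{equation}\label{eq:gder}
\big\|g^{(j)}_{\tau,y}\big((S(\tau)X_r)(y)\big)\big\|_4\lesssim h^m\,\tau^{-(m+j)/4}\,\dd(y),\qquad0<\tau\le2.
\end{equation}

By Lemma~\ref{lem:ito} and the stochastic Fubini theorem, the integral in question equals
\[
\iint\phi(t,y)\,g_{t-r_0,y}\big((S(t-r_0)X_{r_0})(y)\big)\,dy\,dt+\int_{r_0}^{r_0+2}\int_0^1H(r,x)\,\mathcal Z(dr,dx),
\]
where
\[
H(r,x):=\int_r^{r_0+2}\int_0^1\phi(t,y)\,g'_{t-r,y}\big((S(t-r)X_r)(y)\big)\,G_{t-r}(y,x)\,dy\,dt.
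\]
The first term is bounded as claimed by \eqref{eq:gder} with $m=3$ and $j=0$. With $m\in\{0,4\}$ and $j=1$, we obtain
\[
\|H(r,x)\|_4\lesssim\int_r^\infty\lambda(t-r)\,\big(S(t-r)|\dd\,\phi(t,\cdot)|\big)(x)\,dt,\qquad\lambda(\tau):=\tau^{-1/4}\wedge h^4\tau^{-5/4}.
\]
Now $\|\lambda\|_{L^1}\eqsim h^3$, and $S(\tau)$ is a contraction on $L^2$. Young's inequality shows $\iint\|H\|_4^2\lesssim h^6\|\dd\,\phi\|_{L^2}^2$. The Burkholder--Davis--Gundy and Minkowski inequalities imply, for every adapted field $c$,
\begin{equation}\label{eq:BDG}
\|W(c)\|_4\lesssim\Big(\iint\|c(t,x)\|_4^2\,dx\,dt\Big)^{1/2}.
\end{equation}
This bounds the stochastic integral of $H$. The drift part is at most $\iint\|H\|_4$ in $L^4(\P)$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Next, we recall two facts from Malliavin calculus, applied to the noise after time $-2$ conditionally on $X_{-2}$. Let
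\[
\cL:=\partial_t-\vt\partial_x^2-f'(X).
\]
First, the Malliavin derivative $\mathsf D_cX$ in a square integrable direction $c$ is the mild solution of $\cL Y=\sigma c$ with zero initial and boundary values \cite[Proposition~2.4.4]{Nu}. Second, $\E(\Phi\,W(c))=\E(\mathsf D_c\Phi)$ for adapted $c$ and $\Phi\in\mathbb D^{1,2}$ \cite[Section~1.3]{Nu}. So let $R$ be adapted, with zero initial and boundary values and $\E\iint(\cL R)^2<\infty$. Then
\begin{equation}\label{eq:IBP}
\mathsf D_{\cL R}X=\sigma R\qquad\text{and}\qquad\E\big(\Phi\,W(\cL R)\big)=\E(\mathsf D_{\cL R}\Phi).
\end{equation}
In particular, $W(\cL R)$ has conditional mean zero given the values of $X$ on any deterministic set on which $R$ vanishes. To see this, take for $\Phi$ a smooth bounded function of finitely many of these values.

A \emph{box} of size $\eps\in\{1,\frac12,\frac14,\dots\}$ is a set
\[
Q=(i\eps^2,(i+1)\eps^2]\times(j\eps,(j+1)\eps]\subset\R\times(0,1],\qquad i,j\in\mathbb Z.
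\]
For $\eps<1$, its \emph{parent} is the box of size $2\eps$ which contains it. Let $Q'$ be the open rectangle obtained by enlarging $Q$ on each side by $\eps^2$ in time and by $\eps$ in space. Let $Q''$ be obtained in the same way with $2\eps^2$ and $2\eps$. We call $Q$ \emph{free} if $Q''\subset\R\times(0,1)$ and $Q''$ contains no grid point $(t_i,y_k)$. Boxes of size one are not free, and a box with a free parent is free. Put
\[
\Lambda:=\bigcup_{i=1}^N\big(t_{i-1}\vee(t_i-1),\,t_i\big]\times(0,1),
\]
which equals $(0,T]\times(0,1)$ if $\Delta\le1$. Let $g$ be $h$-oscillating of order $5$. For a box $Q$ meeting $\Lambda$, define
\[
S_Q:=W\big(g(X)\1_{Q\cap\Lambda}\big),\qquad\dd_Q:=\sup_{(t,y)\in Q}\dd(y),\qquad\mathcal G_Q:=\sigma\big(X_t(x):t\ge-2,\ (t,x)\notin Q''\big).
\]

\begin{lem}\label{lem:local}
Let $Q$ be a free box of size $\eps$ which meets $\Lambda$. There is a random variable $Z_Q$ such that $S_Q$ and $Z_Q$ are measurable with respect to $X|_{Q''}$,
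\[
\E(Z_Q\,|\,\mathcal G_Q)=\E(S_Q\,|\,\mathcal G_Q)\qquad\text{and}\qquad\|Z_Q\|_2\lesssim h^3\,\dd_Q\Big(\frac h{\sqrt\eps}+\eps^2\Big).
\]
\end{lem}
\begin{proof}
Choose $\chi_1\in C_c^\infty(Q')$ with $\chi_1=1$ on $Q$, and $\chi_2\in C_c^\infty(Q'')$ with $\chi_2=1$ on $Q'$, such that $|\partial_t^i\partial_x^j\chi_l|\lesssim\eps^{-2i-j}$ for $i\le1$ and $j\le2$. We write $\equiv$ for equality of the conditional expectations given $\mathcal G_Q$.

\emph{Step 1: Moving the score away from $Q$.} Let
\begin{align*}
Y(t,x)&:=\iint_{Q\cap\Lambda}\Gamma_{t-r}(x-y)\,g(X_r(y))\,dy\,dr,\\
\mathsf K(t,x;r,y)&:=(\partial_t\chi_2-\vt\partial_x^2\chi_2)(t,x)\,\Gamma_{t-r}(x-y)-2\vt\,\partial_x\chi_2(t,x)\,\partial_x\Gamma_{t-r}(x-y).
\end{align*}
For $(r,y)\in Q$, the deterministic kernel $\mathsf K$ vanishes unless $t>r$ and $(t,x)\in Q''\setminus Q'$. On this set $\sqrt{t-r}+|x-y|\ge\eps$, whence $|\mathsf K|\lesssim\eps^{-3}$. For $j\in\{0,1\}$, define the adapted fields
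\[
c_j(t,x):=\iint_{Q\cap\Lambda}\mathsf K(t,x;r,y)\,g^{[j]}(X_r(y))\,dy\,dr.
\]
The product rule gives $\cL(\chi_2Y)=g(X)\1_{Q\cap\Lambda}+c_0-f'(X)\chi_2Y$. Since $\chi_2Y$ vanishes outside $Q''$, \eqref{eq:IBP} implies
\[
S_Q\equiv-W(c_0)+W\big(f'(X)\chi_2Y\big).
\]

\emph{Step 2: A second integration by parts.} By the stochastic Fubini theorem,
\[
W(c_j)=\iint_{Q\cap\Lambda}g^{[j]}(X_r(y))\,W\big(\mathsf K(\cdot,\cdot\,;r,y)\big)\,dy\,dr.
\]
We differentiate $W(c_1)$ in the direction $\cL\chi_1$. This field is supported in $Q'$, where $\mathsf K(\cdot,\cdot\,;r,y)$ vanishes. So the Wiener integrals $W(\mathsf K(\cdot,\cdot\,;r,y))$ have derivative zero. On $Q$, we have $\mathsf D_{\cL\chi_1}X=\sigma$. Hence, $\mathsf D_{\cL\chi_1}W(c_1)=\sigma W(c_0)$.

Let $\Phi$ be a smooth bounded function of finitely many values of $X$ outside $Q''$. Then $\mathsf D_{\cL\chi_1}\Phi=0$, and \eqref{eq:IBP} applied to $\Phi\,W(c_1)$ yields $\E(\Phi\,W(c_1)W(\cL\chi_1))=\sigma\,\E(\Phi\,W(c_0))$. Therefore,
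\[
S_Q\equiv Z_Q:=-\sigma^{-1}\,W(c_1)\,W(\cL\chi_1)+W\big(f'(X)\chi_2Y\big).
\]

\emph{Step 3: Size and measurability.} Both $g$ and $g^{[1]}/h$ are $h$-oscillating of order $4$, and the volume of $Q''$ is of the order $\eps^3$. Lemma~\ref{lem:avg} gives, for $(t,x)\in Q''$,
\[
\|c_1(t,x)\|_4\lesssim h^4\,\dd_Q\,\eps^{-3/2},\qquad\|Y(t,x)\|_4\lesssim h^3\,\dd_Q\,\eps^{1/2}.
\]
Moreover, $|\cL\chi_1|\lesssim\eps^{-2}$. By \eqref{eq:BDG},
\[
\|W(c_1)\|_4\lesssim h^4\dd_Q,\qquad\|W(\cL\chi_1)\|_4\lesssim\eps^{-1/2},\qquad\|W(f'(X)\chi_2Y)\|_4\lesssim h^3\dd_Q\,\eps^2.
\]
The bound for $\|Z_Q\|_2$ follows. Finally, for $\phi\in C_c^\infty(Q'')$, the weak form of \eqref{eq:SPDE} reads
\[
\sigma W(\phi)=-\iint\big(X(\partial_t\phi+\vt\partial_x^2\phi)+f(X)\phi\big)\,dx\,dt.
\]
So the noise on $Q''$ is a function of $X|_{Q''}$. All integrands in $S_Q$ and $Z_Q$ are supported in $Q''$ and are adapted functions of $X|_{Q''}$. This proves measurability, up to null sets.
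\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:info}]
The second term in \eqref{eq:score} is bounded by a constant. We decompose the first one.

\emph{Step 1: Counting boxes.} Let $\eps_0$ be the dyadic number in $[h^2,2h^2)$. For dyadic $\eps\in[\eps_0,1]$, let $\mathcal B_\eps$ consist of the boxes of size $\eps$ which meet $\Lambda$ and have no free parent. Let $\mathcal Q_\eps$ be the set of free boxes in $\mathcal B_\eps$. Then $\Lambda$ is the disjoint union of the sets $Q\cap\Lambda$ with $Q\in\bigcup_{\eps\ge\eps_0}\mathcal Q_\eps$ and of a remainder $\Lambda_0$, which is covered by $\mathcal B_{\eps_0}$. Put
\[
\nu(\eps):=\frac T{(\Delta\vee\eps^2)(\delta\vee\eps)}.
\]
A box in $\mathcal B_\eps$ either lies within time $C\eps^2$ and distance $C\eps$ of a grid point, or it satisfies $\dd_Q\lesssim\eps$. There are $O(\nu(\eps))$ boxes of the first kind and $O((T\wedge N)\eps^{-2})$ of the second kind. Since $T\wedge N\le\nu(\eps)\le\nu(\eps_0)$, we obtain
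\begin{equation}\label{eq:count}
\sum_{Q\in\mathcal B_\eps}\dd_Q^2\lesssim\nu(\eps_0)\eqsim h^{-6}\,\I(h).
\end{equation}

\emph{Step 2: The remainder.} By the It\^o isometry, \eqref{eq:tail} and \eqref{eq:count},
\[
\|W(g(X)\1_{\Lambda_0})\|_2^2\lesssim\eps_0^3\sum_{Q\in\mathcal B_{\eps_0}}\dd_Q^2\lesssim\I(h).
\]

\emph{Step 3: The free boxes.} Let $P,Q\in\mathcal Q_\eps$ with $P''\cap Q''=\emptyset$. Then $Z_P$ is $\mathcal G_Q$-measurable and $S_Q$ is $\mathcal G_P$-measurable. Lemma~\ref{lem:local} and the It\^o isometry give
\[
\E(Z_QZ_P)=\E(S_QZ_P)=\E(S_QS_P)=0.
\]
Each $Q''$ meets only a bounded number of the sets $P''$ of the same size. Also, $\mathcal X\subset\mathcal G_Q$ because $Q$ is free. Consequently,
\[
\Big\|\E\Big(\sum_{Q\in\mathcal Q_\eps}S_Q\,\Big|\,\mathcal X\Big)\Big\|_2\le\Big\|\sum_{Q\in\mathcal Q_\eps}Z_Q\Big\|_2\lesssim\Big(\sum_{Q\in\mathcal Q_\eps}\|Z_Q\|_2^2\Big)^{1/2}\lesssim\Big(\frac h{\sqrt\eps}+\eps^2\Big)\sqrt{\I(h)}.
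\]
The sum of the right hand side over all dyadic $\eps\in[h^2,1]$ is $\lesssim\sqrt{\I(h)}$. This completes the proof for $\Delta\le1$.

\emph{Step 4: Long gaps.} For $\Delta>1$, the sets $\Lambda_i:=(t_{i-1},t_i-1]\times(0,1)$ remain. Let $Y_i$ solve $\cL Y_i=g(X)\1_{\Lambda_i}$ with zero boundary values and $Y_i=0$ up to time $t_{i-1}$. The field $R_i:=(1\wedge(t_i-t)_+)Y_i$ vanishes at all observation times, and $\cL R_i=g(X)\1_{\Lambda_i}-\1_{(t_i-1,t_i)}Y_i$. By \eqref{eq:IBP} and the It\^o isometry,
\[
\Big\|\E\Big(\sum_{i=1}^NW(g(X)\1_{\Lambda_i})\,\Big|\,\mathcal X\Big)\Big\|_2^2\le\sum_{i=1}^N\int_{t_i-1}^{t_i}\E\|Y_i(t)\|_{L^2}^2\,dt.
\]
We have $Y_i(t)=Y_i^0(t)+\int_{t_{i-1}}^tS(t-r)f'(X_r)Y_i(r)\,dr$, where
\[
Y_i^0(t,x):=\iint_{\Lambda_i\cap\{r<t\}}G_{t-r}(x,y)\,g(X_r(y))\,dy\,dr.
\]
The $L^2$-norm of $(\tau,y)\mapsto G_\tau(x,y)$ on $[m,m+1]\times(0,1)$ is $O(\e^{-cm})$. Applying Lemma~\ref{lem:avg} on unit time intervals gives $\|Y_i^0(t,x)\|_2\lesssim h^3$. Since $\|S(\tau)\|_{L^2\to L^2}=\e^{-\vt\pi^2\tau}$ and $|f'|\le\vt\pi^2/2$, it follows that
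\[
\sup_{t\le t_i}\E\|Y_i(t)\|_{L^2}^2\le4\sup_{t\le t_i}\E\|Y_i^0(t)\|_{L^2}^2\lesssim h^6.
\]
The total contribution is thus $\lesssim Nh^6\le h^6\nu(\eps_0)\lesssim\I(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is contained in Theorem~\ref{thm:upper}. For the lower bound, let $h:=(1\wedge\frac a2)h_*$ and $D:=\lfloor a/(2h)\rfloor\eqsim1/h$. Fix a nonzero $\Psi\in C_c^\infty((0,1))$ with $|\Psi^{(j)}|\le1$ for $j\le5$. The functions
\[
\psi_j(z):=\Psi^{(5)}\Big(\frac{z-a/2}h-(j-1)\Big),\qquad1\le j\le D,
\]
have disjoint supports in $[a/2,a]$. For $\theta\in[-\tau,\tau]^D$ with $\tau:=c_0h^\alpha$, let $f_\theta:=\sum_j\theta_j\psi_j$. Then $\|f_\theta^{(m)}\|_\infty\le C_mc_0h^{\alpha-m}$ for all $m\ge0$, and interpolation yields $\|f_\theta\|_{H^\alpha}\lesssim c_0$. Recall that $\alpha\ge1$. For a sufficiently small constant $c_0$, every $f_\theta$ therefore belongs to $\mathcal F_\alpha$ and satisfies the hypotheses of Proposition~\ref{prop:info}.

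For any signs $\omega_j\in\{-1,1\}$, the function $\sum_j\omega_j\psi_j$ is $h$-oscillating of order $5$. As $I_{f_\theta}$ is a quadratic form, averaging over the signs gives
\begin{equation}\label{eq:trace}
\sum_{j=1}^DI_{f_\theta}(\psi_j)=2^{-D}\sum_\omega I_{f_\theta}\Big(\sum_j\omega_j\psi_j\Big)\lesssim1+\I(h).
\end{equation}

Given an estimator $\hat f$, let $\hat\theta_j$ be $\langle\hat f,\psi_j\rangle_{L^2}/\|\psi_j\|_{L^2}^2$ truncated to $[-\tau,\tau]$. By Bessel's inequality, $\|\hat f-f_\theta\|_{L^2(\A)}^2\gtrsim h|\hat\theta-\theta|^2$. We now use the van Trees argument \cite{GL}. Let $\theta$ have the prior density $\mu(\theta)=\prod_j\tau^{-1}\cos^2(\pi\theta_j/(2\tau))$, and let $\bar\E$ be the joint expectation over $\theta$ and $X$. Integration by parts in $\theta_j$ shows
\[
1=\bar\E\big((\hat\theta_j-\theta_j)(\mathcal S(\psi_j)+\partial_j\log\mu(\theta))\big).
\]
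Here $\mathcal S(\psi_j)$ may be replaced by its conditional expectation given $(\theta,\mathcal X)$, which has mean zero given $\theta$. The Cauchy--Schwarz inequality yields
\[
\bar\E(\hat\theta_j-\theta_j)^2\ge\big(\bar\E\,I_{f_\theta}(\psi_j)+\pi^2/\tau^2\big)^{-1}.
\]
We sum over $j$ and use the convexity of $x\mapsto1/x$ as well as \eqref{eq:trace}. Since $\I(h)\le\I(h_*)\eqsim h^{-2\alpha-1}$ by \eqref{eq:balance}, we conclude that
\[
\sup_{f\in\mathcal F_\alpha}\E\big(\|\hat f-f\|_{L^2(\A)}^2\big)\gtrsim\frac{hD^2}{1+\I(h)+Dh^{-2\alpha}}\gtrsim h_*^{2\alpha}.\qedhere
\]
\end{proof}

\end{document}
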